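\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,esint,enumerate}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sone}{\mathbb{S}^1}
\newcommand{\HH}{\mathbb{R}^{d+1}_+}
\newcommand{\HHc}{\overline{\mathbb{R}^{d+1}_+}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Apar}{A^{\shortparallel}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}

\title[Traces for arbitrary magnetic fields]{Characterization of the traces of magnetic Sobolev spaces for arbitrary magnetic fields}
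\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the traces of $W^{1,p}_A(\mathbb{R}^{d+1}_+)$ without any assumption on the magnetic field $dA$. For $d\ge1$, $p>1$ and every $A$ of class $C^1$, the trace space is $W^{1-1/p,p}_{A^\flat}(\mathbb{R}^d)\cap L^p(W_A\,\mathrm{d}x)$, where $A^\flat$ is an effective potential on the boundary and $W_A$ is a gauge-invariant weight. The extension operator is linear and the constants depend only on $d$ and $p$. For $p>2$, the potential $A^\flat$ is given by an explicit formula in the magnetic fluxes modulo $2\pi$. For $p<3$, it can be taken to be a singular pure gauge, and the threshold $3$ is optimal when $d\ge2$. Weighted spaces, locally integrable potentials and nonabelian connections are also treated.
\end{abstract}

\maketitle

\section{Introduction}

Given an open set $\Omega\subset\R^{d+1}$, an exponent $1\le p<+\infty$ and a vector potential $A:\Omega\to\R^{d+1}$, the \emph{magnetic Sobolev space} is
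\[
W^{1,p}_A(\Omega)=\Bigl\{U\in W^{1,1}_\loc(\Omega,\mathbb{C})\,;\,\int_\Omega|U|^p+|\nabla_AU|^p<+\infty\Bigr\},\qquad \nabla_AU=\nabla U+iAU .
\]
For $p=2$ it is the energy space of a charged quantum particle in the \emph{magnetic field} $dA$. Its norm is unchanged by the \emph{gauge transformations} $A\mapsto A+\nabla\Phi$, $U\mapsto e^{-i\Phi}U$ (see \cite[Chapter 7]{LL}). We work on $\HH=\R^d\times(0,+\infty)$ and identify $x\in\R^d$ with $(x,0)$. For $0<s<1$ and $\beta\ge0$ we set
\[
E_\beta(U)=\iint_{\HH}\frac{|\nabla_AU(x,t)|^p+\beta^{p/2}|U(x,t)|^p}{t^{1-(1-s)p}}\dif x\dif t .
\]
The space $W^{1,p}_A(\HH)$ corresponds to $s=1-1/p$ and $\beta=1$.

When $A=0$, the traces of functions of finite energy are described by the seminorm of $W^{s,p}(\R^d)$, by the work of Gagliardo \cite{G} and Uspenski\u\i{} \cite{U}. The magnetic counterpart of this seminorm, for a potential $a:\R^d\to\R^d$, is
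\[
|u|_{W^{s,p}_a}^p=\iint_{\R^d\times\R^d}\frac{|e^{i\I_a(x,y)}u(y)-u(x)|^p}{|y-x|^{d+sp}}\dif x\dif y,
\qquad
\I_a(x,y)=\int_0^1a\bigl(x+\theta(y-x)\bigr)\cdot(y-x)\dif\theta .
\]
Let $\Apar=(A_1,\dots,A_d)(\cdot,0)$. Nguyen and Van Schaftingen \cite{NVS} proved that if $A\in C^1(\HHc,\R^{d+1})$ and $\|dA\|_{L^\infty}\le\beta$, then
\begin{equation}\label{eq:NVS}
\inf\{E_\beta(U)\,;\,\Tr U=u\}\simeq|u|^p_{W^{s,p}_{\Apar}}+\beta^{sp/2}\|u\|_{L^p}^p ,
\end{equation}
with a linear extension operator. Van Schaftingen and Winter \cite{VSW} extended this result to connections of bounded curvature on vector bundles. For certain unbounded fields and $p=2$, weighted $L^2$ bounds on the trace are known: Shen \cite{Sh} treats a class of fields containing polynomials and fields of finite type, and Castro and Zuniga \cite{CZ} find sharp constants for homogeneous potentials of Aharonov--Bohm type. When $p=2$ and $A(x,t)=(a(x),0)$, the traces can also be described through spectral powers of the magnetic Laplacian (see \cite{CZ}). We are not aware of a counterpart of \eqref{eq:NVS} for unbounded fields.

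The purpose of this paper is to remove the assumption on $dA$ altogether. Both terms in \eqref{eq:NVS} have to be modified. In particular, there is a smooth $A$ for which the trace of a function of finite energy has infinite $W^{s,p}_{\Apar}$ seminorm (Proposition~\ref{prop:layer}).

\medskip
For $k\in\Z$, let $\Q_k$ be the family of cubes $2^k(z+[-\frac12,\frac12)^d)$ with $z\in\Z^d$, and let $\Q=\bigcup_k\Q_k$. We write $\ell_Q$ for the side of $Q$, and $\lambda Q$ for the concentric open cube of side $\lambda\ell_Q$. Above $Q$ lies the box $Q^*=10Q\times(\ell_Q/10,10d\,\ell_Q)$. We define
\begin{equation}\label{eq:W}
\mu_Q=\min\Biggl\{1,\ \ell_Q^p\inf_{\psi\in W^{1,p}_A(Q^*)\setminus\{0\}}\frac{\int_{Q^*}|\nabla_A\psi|^p}{\int_{Q^*}|\psi|^p}\Biggr\},
\qquad
W_A(x)=\sum_{Q\in\Q,\ Q\ni x}\frac{\mu_Q}{\ell_Q^{sp}} ,
\end{equation}
with the conventions $\inf\emptyset=+\infty$ and $0\cdot\infty=0$. The number $\mu_Q$ is a truncated ground state energy, which depends only on the field in $Q^*$. Here is the main result.

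\begin{theorem}\label{thm:main}
Let $d\ge1$, $0<s<1$ and $1\le p<+\infty$. There is a constant $C_{d,s,p}$, depending only on $d$, $s$ and $p$, with the following property. For every $A\in C^1(\HHc,\R^{d+1})$ there exists $A^\flat\in L^1_\loc(\R^d,\R^d)$ such that, for every $\beta\ge0$, the quantity
\[
\mathcal N(u)=|u|^p_{W^{s,p}_{A^\flat}}+\int_{\R^d}\bigl(W_A+\beta^{sp/2}\bigr)|u|^p
\]
satisfies:
\begin{enumerate}[(i)]
\item if $U\in W^{1,1}_\loc(\HH,\mathbb{C})$ and $E_\beta(U)<+\infty$, then $\mathcal N(\Tr U)\le C_{d,s,p}E_\beta(U)$;
\item if $\mathcal N(u)<+\infty$, then there exists $U$, depending linearly on $u$, such that $\Tr U=u$ and $E_\beta(U)\le C_{d,s,p}\,\mathcal N(u)$.
\end{enumerate}
\end{theorem}

The parameter $\beta$ is now unrelated to $dA$, and the homogeneous case $\beta=0$ is included. When (i) and (ii) hold for a functional $\mathcal N$, we say that $\mathcal N$ \emph{describes the traces of $E_\beta$}. Unless stated otherwise, the constant is understood to depend only on $d$, $s$ and $p$.

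We deduce Theorem~\ref{thm:main} from a characterization that requires no smoothness. Let
\[
\J_t(x,y)=\I_A\bigl(x,(x,t)\bigr)+\I_A\bigl((x,t),(y,t)\bigr)+\I_A\bigl((y,t),y\bigr)
\]
be the circulation of $A$ along the path that joins $x$ to $y$ at height $t$, and set
\[
[u]_A^p=\iiint_{|y-x|<t}\bigl|e^{i\J_t(x,y)}u(y)-u(x)\bigr|^p\,\frac{\mathrm{d}x\dif y\dif t}{t^{d+1+sp}} .
\]

\begin{theorem}\label{thm:rough}
Let $d\ge1$, $0<s<1$, $1\le p<+\infty$ and $\beta\ge0$. For every $A\in L^1_\loc(\HHc,\R^{d+1})$, the functional $[u]_A^p+\int_{\R^d}(W_A+\beta^{sp/2})|u|^p$ describes the traces of $E_\beta$.
\end{theorem}

The potential $A^\flat$ is obtained by two constructions, whose ranges overlap. For the first one, let $f(Z_0,Z_1,Z_2)\in(-\pi,\pi]$ be the flux of $dA$ through the triangle $Z_0Z_1Z_2$, \emph{reduced modulo $2\pi$}:
\[
f(Z_0,Z_1,Z_2)\equiv\I_A(Z_0,Z_1)+\I_A(Z_1,Z_2)+\I_A(Z_2,Z_0)\pmod{2\pi}.
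\]
Fix once and for all $\eta\in C^\infty_c(\R^{d+1})$ supported in $B(0,1/2)$ with $\eta\ge0$ and $\int\eta=1$. For $X=(x,t)\in\HH$, put $\eta_X(Z)=t^{-d-1}\eta((Z-X)/t)$. With exterior derivatives taken in $X$, we define a $2$-form $F$ on $\HH$ and a potential $A^\flat$ on $\R^d$ by
\begin{gather}
F(X)=\iiint f(Z_0,Z_1,Z_2)\,\eta_X(Z_0)\;d\eta_X(Z_1)\wedge d\eta_X(Z_2)\dif Z_0\dif Z_1\dif Z_2,\notag\\
A^\flat(x)\cdot h=\Apar(x)\cdot h+\int_0^{+\infty}F(x,t)[e_{d+1},h]\dif t\qquad(h\in\R^d).\label{eq:flat}
\end{gather}
The difference $A^\flat-\Apar$ depends only on $dA$; it does not depend on $s$ or $p$.

\begin{theorem}\label{thm:forms}
Let $d\ge1$, $0<s<1$ and $1\le p<+\infty$.
\begin{enumerate}[(a)]
\item If $sp>1$ and $A\in C^1(\HHc,\R^{d+1})$, then \eqref{eq:flat} defines a continuous potential for which Theorem~\ref{thm:main} holds.
\item Let $sp<2$ or $d=1$, and let $A\in L^1_\loc(\HHc,\R^{d+1})$. There is a measurable map $\omega:\R^d\to\Sone$ such that, for every $\beta\ge0$,
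\[
|\bar\omega u|^p_{W^{s,p}}+\int_{\R^d}\bigl(W_A+\beta^{sp/2}\bigr)|u|^p
\]
describes the traces of $E_\beta$. If $A\in C^1(\HHc,\R^{d+1})$, then $\omega\in W^{1,1}_\loc$ and Theorem~\ref{thm:main} holds with $A^\flat=i\bar\omega\nabla\omega$.
\item If $sp\ge2$ and $d\ge2$, then (b) fails for a constant field, whatever the weight and the constant.
\end{enumerate}
\end{theorem}

Parts (a) and (b) together imply Theorem~\ref{thm:main}. For $p=2$, $s=1/2$ and $\beta=0$, part (b) says that the quadratic form of \emph{every} magnetic Dirichlet-to-Neumann operator on the half-space is, after conjugation by a unimodular function, comparable to that of $\sqrt{-\Delta}+W_A$.

When the field varies slowly at its own length scale, the characterization simplifies. Let $B^+(x,r)$ be the closed half-ball of $\HHc$ with center $x$ and radius $r$. For $A$ of class $C^1$ with $dA\not\equiv0$, define $\rho(x)>0$ by $\rho(x)^2\max_{B^+(x,\rho(x))}|dA|=1$. The function $1/\rho$ is a boundary version of Shen's function $m(x,\mathbf B)$, see \cite{Sh}.

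\begin{theorem}\label{thm:slow}
Let $d\ge1$, $0<s<1$, $1\le p<+\infty$, $\beta\ge0$ and $A\in C^1(\HHc,\R^{d+1})$ with $dA\not\equiv0$. Assume that for some $L\ge1$ and every $x\in\R^d$, the field $dA$ is Lipschitz on $B^+(x,\rho(x))$ with constant $L\rho(x)^{-3}$. Then
\[
|u|^p_{W^{s,p}_{\Apar}}+\int_{\R^d}\bigl(\rho^{-sp}+\beta^{sp/2}\bigr)|u|^p
\]
describes the traces of $E_\beta$, with a constant depending only on $d$, $s$, $p$ and $L$.
\end{theorem}

By scaling and the equivalence of norms in finite dimension, this applies to every polynomial field of degree at most $n$, with $L=L(d,n)$ and with $\rho(x)^{-1}$ comparable to $\sum_\alpha|\partial^\alpha dA(x,0)|^{1/(|\alpha|+2)}$. We recover \eqref{eq:NVS} in Remark~\ref{rem:NVS}. In Section~\ref{sec:bundle} we prove a version of Theorem~\ref{thm:rough} for vector bundles over the half-space, without the curvature bound of \cite{VSW}.

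These results have two limitations. The weight $W_A$ is defined through local Rayleigh quotients, which we evaluate only in Theorem~\ref{thm:slow} and when $p>d+1$ (Remark~\ref{rem:large}). When $sp\le1$, the potential $A^\flat$ that we construct may be singular and is not canonical.

\medskip
Let us describe the proofs. The trace estimate follows Gagliardo's method, as in \cite{NVS}. The extension is of Whitney type, with constants replaced by approximate ground states of the boxes $Q^*$. Local ground state energies are a familiar tool in the spectral theory of magnetic operators, see \cite{KMS}. The main work is to replace the phases $\J_t$, which depend on the scale, by a single connection on the boundary. For (a) we borrow from lattice gauge theory the reduction of fluxes modulo $2\pi$ and the integer monopole charges that it creates \cite{DT}, and we use Whitney's passage from cochains to forms \cite{Wh}. The charges are controlled through the reverse oscillation inequality of Mironescu and Van Schaftingen \cite{MVS}. For (b) we correct the phase one scale at a time, in the spirit of the dyadic construction in \cite{BBM}. This creates vortices along sets of codimension two, which are controlled by a multiscale Hardy inequality.

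\section{Trace estimate for an arbitrary magnetic field}

In this section we prove the first half of Theorem~\ref{thm:rough}. From now on, $\lesssim$ and $\simeq$ denote inequalities with constants depending only on $d$, $s$ and $p$. Unless stated otherwise, $A\in L^1_\loc(\HHc,\R^{d+1})$.

\begin{proposition}\label{prop:trace}
If $E_\beta(U)<+\infty$ and $u=\Tr U$, then
\[
[u]_A^p+\int_{\R^d}\bigl(W_A+\beta^{sp/2}\bigr)|u|^p\lesssim E_\beta(U).
\]
\end{proposition}

We first specify the meaning of the trace. On almost every line of a given direction, $A$ is locally integrable and $U$ is locally absolutely continuous. On such a line,
\begin{equation}\label{eq:FTC}
\bigl|e^{i\I_A(X,Y)}U(Y)-U(X)\bigr|\le|Y-X|\int_0^1\bigl|\nabla_AU\bigl(X+\theta(Y-X)\bigr)\bigr|\dif\theta .
\end{equation}
If $E_0(U)<+\infty$, H\"older's inequality shows that $\nabla_AU(x,\cdot)$ is integrable near $0$ for almost every $x$, and so is $A(x,\cdot)$. Hence $\Tr U(x)=\lim_{t\to0}U(x,t)$ exists almost everywhere. This is the usual trace when $A$ is continuous on $\HHc$. The diamagnetic inequality $|\nabla|U||\le|\nabla_AU|$ also gives $U\in L^p_\loc(\HH)$.

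For a function $u$ on the boundary, let
\[
Pu(x,t)=e^{i\I_A((x,t),x)}u(x)
\]
be its parallel transport along vertical lines. By \eqref{eq:FTC} and Hardy's inequality,
\begin{equation}\label{eq:Hardy}
\iint_{\HH}\frac{|U-P\Tr U|^p}{t^{1+sp}}\dif x\dif t\le s^{-p}E_0(U).
\end{equation}
We also set $\kappa_Q=\min\{1,\beta^{p/2}\ell_Q^p\}$, so that
\begin{equation}\label{eq:kappa}
\sum_{Q\ni x}\kappa_Q\,\ell_Q^{-sp}\simeq\beta^{sp/2}.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:trace}]
For any $u$, we have
\[
|e^{i\J_t(x,y)}u(y)-u(x)|=|e^{i\I_A((x,t),(y,t))}Pu(y,t)-Pu(x,t)|.
\]
Thus, by \eqref{eq:FTC}, for any $u$ and any $U\in W^{1,1}_\loc$ we have almost everywhere
\begin{multline}\label{eq:three}
|e^{i\J_t(x,y)}u(y)-u(x)|\le|U-Pu|(x,t)+|U-Pu|(y,t)\\
+|y-x|\int_0^1|\nabla_AU(x+\theta(y-x),t)|\dif\theta .
\end{multline}
Take $u=\Tr U$, write $y=x+th$ with $|h|<1$, and integrate first in $(x,t)$. In view of \eqref{eq:Hardy}, we obtain $[u]_A^p\lesssim E_0(U)$.

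Next, since $|Pu|=|u|$ and $\mu_Q,\kappa_Q\le1$, the definition of $\mu_Q$ yields
\[
(\mu_Q+\kappa_Q)\,\ell_Q\int_Q|u|^p\lesssim\int_{Q^*}|U-Pu|^p+\ell_Q^p\int_{Q^*}\bigl(|\nabla_AU|^p+\beta^{p/2}|U|^p\bigr).
\]
We multiply by $\ell_Q^{-1-sp}$ and sum over $Q$. The boxes $Q^*$ have bounded overlap and $t\simeq\ell_Q$ on $Q^*$, so \eqref{eq:Hardy} and \eqref{eq:kappa} complete the proof.
\end{proof}

\section{Extension to the half-space}

In this section we prove the second half of Theorem~\ref{thm:rough}.

\begin{proposition}\label{prop:ext}
If the right-hand side below is finite, then there exists $U$, depending linearly on $u$, such that $\Tr U=u$ and
\[
E_\beta(U)\lesssim[u]_A^p+\int_{\R^d}\bigl(W_A+\beta^{sp/2}\bigr)|u|^p .
\]
\end{proposition}

The proof uses three lemmas, which will also serve later. For a measurable $v:\R^d\to[0,+\infty)$, we consider the scalar energy
\[
\E(v)=|v|^p_{W^{s,p}}+\int_{\R^d}W_Av^p .
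\]
If it is finite, then $v\in L^p_\loc(\R^d)$. Since the phases have modulus one,
\begin{equation}\label{eq:dia}
\E(|u|)\lesssim[u]_A^p+\int_{\R^d}W_A|u|^p .
\end{equation}
Let $\nu_Q$ be the sum of the $\mu_{Q'}$ over all $Q'\subset30Q$ with $\ell_{Q'}\in\{\ell_Q,2\ell_Q\}$. Then $\mu_Q\le\nu_Q\lesssim1$.

\begin{lemma}\label{lem:sum}
Let $\E(v)<+\infty$, $v_Q=\fint_Qv$ and $o_Q=(\fint_{30Q}|v-v_Q|^p)^{1/p}$. Then
\begin{equation}\label{eq:sum1}
\sum_{Q\in\Q}\ell_Q^{d-sp}\bigl(o_Q^p+\nu_Qv_Q^p\bigr)\lesssim\E(v).
\end{equation}
If moreover the functions $\zeta_Q$ satisfy $0\le\zeta_Q\lesssim1$ and $\fint_Q\zeta_Q\lesssim\nu_Q$, then
\begin{equation}\label{eq:sum2}
\sum_{Q\in\Q}\ell_Q^{-sp}\int_Q\zeta_Qv^p\lesssim\E(v).
\end{equation}
\end{lemma}

\begin{proof}
We have $o_Q^p\le\fint_{30Q}\fint_Q|v(x)-v(y)|^p\dif y\dif x$. The sum of $\ell_Q^{-d-sp}$ over the cubes with $y\in Q$ and $x\in30Q$ is $\lesssim|y-x|^{-d-sp}$. This bounds the terms $o_Q^p$. If $Q'$ occurs in $\nu_Q$, then $|v_Q-v_{Q'}|\lesssim o_Q$, and hence $\mu_{Q'}v_Q^p\lesssim\mu_{Q'}\fint_{Q'}v^p+o_Q^p$. Each $Q'$ occurs for boundedly many $Q$, which gives \eqref{eq:sum1}. Finally, $\fint_Q\zeta_Qv^p\lesssim\nu_Qv_Q^p+o_Q^p$.
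\end{proof}

\begin{lemma}\label{lem:ground}
For each $Q\in\Q$, with $\ell=\ell_Q$, there exist $\psi_Q\in W^{1,p}_A(Q^*)$ with $|\psi_Q|\le1$ and a measurable map $\omega_Q:10Q\to\Sone$ such that
\begin{gather}
\fint_{Q^*}\bigl(\ell^p|\nabla_A\psi_Q|^p+|\psi_Q-P\omega_Q|^p\bigr)\lesssim\mu_Q,\label{eq:ground1}\\
\fint_{\ell/10}^{10d\ell}\fint_{10Q}\fint_{10Q}\bigl|e^{i\J_t(x,y)}\omega_Q(y)-\omega_Q(x)\bigr|^p\dif x\dif y\dif t\lesssim\mu_Q .\label{eq:ground2}
\end{gather}
\end{lemma}

\begin{proof}
We first find $\psi=\psi_Q$ with $|\psi|\le1$ and
\begin{equation}\label{eq:ground0}
\fint_{Q^*}\bigl(\ell^p|\nabla_A\psi|^p+(1-|\psi|)^p\bigr)\lesssim\mu_Q .
\end{equation}
If $\mu_Q=1$, take $\psi=0$. Otherwise, given $\mu>\mu_Q$, choose $\varphi$ with $\fint_{Q^*}|\varphi|^p=1$ and $\ell^p\fint_{Q^*}|\nabla_A\varphi|^p\le\mu$. By the diamagnetic and Poincar\'e inequalities, the mean $c$ of $|\varphi|$ satisfies
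\[
|1-c|^p\le\fint_{Q^*}\bigl||\varphi|-c\bigr|^p\lesssim\mu .
\]
Set $\psi=\varphi/\max\{1,|\varphi|\}$. Where $|\varphi|>1$, the vector $|\varphi|\nabla_A\psi$ is the component of $\nabla_A\varphi$ orthogonal to $\varphi$ in $\mathbb C$. Hence $|\nabla_A\psi|\le|\nabla_A\varphi|$, and \eqref{eq:ground0} holds with $\mu$ in place of $\mu_Q$. If $\mu_Q>0$, take $\mu=2\mu_Q$. If $\mu_Q=0$, let $\mu\to0$. The gradients $\nabla\psi=\nabla_A\psi-iA\psi$ are then bounded in $L^1(Q^*)$, so a subsequence of the functions converges almost everywhere. By dominated convergence, the limit satisfies $|\psi|=1$ and $\nabla_A\psi=0$.

Now choose a height $t_0$ such that $\fint_{10Q}(1-|\psi(\cdot,t_0)|)^p\lesssim\mu_Q$ and such that \eqref{eq:FTC} holds for $\psi$ between $(x,t)$ and $(x,t_0)$ for almost every $(x,t)$. Define $\omega_Q$ so that $\psi=|\psi|\,P\omega_Q$ at height $t_0$. Then
\[
|\psi-P\omega_Q|(x,t)\le1-|\psi(x,t_0)|+\int_{\ell/10}^{10d\ell}|\nabla_A\psi(x,t')|\dif t',
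\]
which gives \eqref{eq:ground1}. To get \eqref{eq:ground2}, apply \eqref{eq:three} to $u=\omega_Q$ and $U=\psi$, and integrate first with $y-x$ fixed.
\end{proof}

The cells $T_Q=Q\times[\ell_Q,2\ell_Q)$ tile $\HH$. Let $S_Q=2Q\times(\ell_Q/2,3\ell_Q)$, and fix a partition of unity $\chi_Q\in C^\infty_c(S_Q)$ on $\HH$ with $\chi_Q\ge0$ and $|\nabla\chi_Q|\lesssim1/\ell_Q$. For functions $V$ and $g$ on $S_Q$, set
\[
\mathcal C_Q(V,g)=\fint_{S_Q}\Bigl(\ell_Q^p\bigl(|\nabla_AV|^p+\beta^{p/2}|V|^p\bigr)+|V-g|^p\Bigr).
\]

\begin{lemma}\label{lem:glue}
Let $u$ be measurable, $U_Q\in W^{1,p}_A(S_Q)$ and $U=\sum_Q\chi_QU_Q$. Then
\[
E_\beta(U)\lesssim\sum_{Q\in\Q}\ell_Q^{d-sp}\,\mathcal C_Q(U_Q,Pu),
\]
and $\Tr U=u$ if the sum is finite.
\end{lemma}

\begin{proof}
We have $U-Pu=\sum\chi_Q(U_Q-Pu)$ and $\nabla_AU=\sum\chi_Q\nabla_AU_Q+\sum(U_Q-Pu)\nabla\chi_Q$. By bounded overlap, the sum in the statement controls both $E_\beta(U)$ and $\iint|U-Pu|^pt^{-1-sp}$. Comparing with \eqref{eq:Hardy}, we get $\iint|\Tr U-u|^pt^{-1-sp}<+\infty$, which forces $\Tr U=u$.
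\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ext}]
Let $v=|u|$ and $u_Q=\fint_Qu\,\bar\omega_Q$, so that $|u_Q|\le v_Q$. We apply Lemma~\ref{lem:glue} with
\[
U_Q=u_Q\psi_Q\quad\text{if }\beta\ell_Q^2\le1,\qquad U_Q=0\quad\text{otherwise}.
\]
These functions depend linearly on $u$. In both cases, by \eqref{eq:ground1},
\[
\mathcal C_Q(U_Q,Pu)\lesssim\mu_Qv_Q^p+\kappa_Q\fint_{2Q}v^p+\fint_{2Q}|u-u_Q\omega_Q|^p .
\]
The first two terms are summed by \eqref{eq:sum1} and \eqref{eq:kappa}. By Jensen's inequality, the third is at most a constant times
\[
\fint_{5d\ell_Q}^{10d\ell_Q}\fint_Q\fint_{2Q}\Bigl(\bigl|e^{i\J_t(x,y)}u(y)-u(x)\bigr|^p+\bigl|e^{i\J_t(x,y)}\omega_Q(y)-\omega_Q(x)\bigr|^pv(y)^p\Bigr)\dif x\dif y\dif t .
\]
Here $|y-x|<t\simeq\ell_Q$. After multiplication by $\ell_Q^{d-sp}$ and summation, the first part is therefore $\lesssim[u]_A^p$. The second part is $\lesssim\E(v)$ by \eqref{eq:ground2} and \eqref{eq:sum2}. We conclude with \eqref{eq:dia}.
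\end{proof}

\section{Characterizations of trace spaces}

Propositions~\ref{prop:trace} and~\ref{prop:ext} prove Theorem~\ref{thm:rough}. The other characterizations will follow from the next criterion.

\begin{lemma}\label{lem:compare}
Let $\tau:\R^d\times\R^d\to\Sone$ be measurable, and set
\[
\mathcal D_\tau(v)=\iiint_{|y-x|<t}\bigl|e^{i\J_t(x,y)}-\tau(x,y)\bigr|^p\min\{v(x),v(y)\}^p\,\frac{\mathrm{d}x\dif y\dif t}{t^{d+1+sp}} .
\]
If $\mathcal D_\tau(v)\le M\E(v)$ for every $v\ge0$, then
\[
\iint_{\R^d\times\R^d}\frac{|\tau(x,y)u(y)-u(x)|^p}{|y-x|^{d+sp}}\dif x\dif y+\int_{\R^d}\bigl(W_A+\beta^{sp/2}\bigr)|u|^p
\]
describes the traces of $E_\beta$, with a constant depending only on $d$, $s$, $p$ and $M$.
\end{lemma}

\begin{proof}
Let $v=|u|$. This functional and that of Theorem~\ref{thm:rough} both control $\E(v)$. The quantities $|\tau u(y)-u(x)|$ and $|e^{i\J_t}u(y)-u(x)|$ differ by at most
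\[
|e^{i\J_t}-\tau|\min\{v(x),v(y)\}+2|v(y)-v(x)| .
\]
Since $\int_r^{+\infty}t^{-d-1-sp}\dif t\simeq r^{-d-sp}$, the two functionals are comparable.
\end{proof}

\begin{remark}\label{rem:large}
If $p>d+1$ and $A$ is continuous, then
\[
\mu_Q\simeq\min\Bigl\{1,\ \ell_Q^p\inf_{\Phi\in W^{1,p}(Q^*,\R)}\fint_{Q^*}|A+\nabla\Phi|^p\Bigr\}.
\]
The upper bound follows from the test function $e^{i\Phi}$. For the lower bound we may assume that $\mu_Q$ is small. Then \eqref{eq:ground0} and Morrey's inequality for $|\psi_Q|$ give $|\psi_Q|\ge1/2$. The function $\psi_Q\in W^{1,p}(Q^*)$ is continuous, so $\psi_Q=|\psi_Q|e^{i\Phi}$ with $\Phi\in W^{1,p}(Q^*,\R)$, and $|A+\nabla\Phi|\le2|\nabla_A\psi_Q|$.
\end{remark}

\section{The effective potential when \texorpdfstring{$sp>1$}{sp>1}}

In this section $A\in C^1(\HHc,\R^{d+1})$. Since $|f|\le\pi$, we have $|F(x,t)|\lesssim t^{-2}$. By the Stokes formula, on a bounded set $f=O(t^2)$ for triangles of diameter $O(t)$, so $F$ is locally bounded up to the boundary. As $F$ is smooth in $\HH$, formula \eqref{eq:flat} defines a continuous potential. By Lemma~\ref{lem:compare}, Theorem~\ref{thm:forms}(a) reduces to the following estimate.

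\begin{proposition}\label{prop:flat}
If $sp>1$ and $\tau=e^{i\I_{A^\flat}}$, then $\mathcal D_\tau(v)\lesssim\E(v)$ for every $v\ge0$.
\end{proposition}

For $X=(x,t)$ and $g=(h,\lambda)$ in $\HH$, write $Xg=(x+th,\lambda t)$. Let $K=\overline{B}(0,2)\times[1/4,2]$. For functions on $\HH$ we use the norm
\begin{equation}\label{eq:scale}
\|G\|_*=\Bigl(\iint_{\HH}\frac{|G(x,t)|^p}{t^{1+sp}}\dif x\dif t\Bigr)^{1/p},\qquad\text{which satisfies}\quad\|G(\cdot\,g)\|_*=\lambda^s\|G\|_* .
\end{equation}
We regard $v$ as a function of $X=(x,t)$ that does not depend on $t$.

\begin{lemma}\label{lem:hol}
If $g_0,g_1,g_2\in K$ and $G(X)=f(Xg_0,Xg_1,Xg_2)$, then
\[
\fint_{T_Q}|G|^p\lesssim\mu_Q\quad\text{for every }Q\in\Q,\qquad\text{and}\qquad\|Gv\|_*^p\lesssim\E(v).
\]
\end{lemma}

\begin{proof}
If $X\in T_Q$, then $XK\subset Q^*$. The function $\Omega=P\omega_Q$ has modulus one. Therefore $|G|\le\frac\pi2|e^{iG}-1|$ is at most $\frac\pi2$ times the sum, over the three sides $[Y,Z]$ of the triangle, of
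\[
\bigl|e^{i\I_A(Y,Z)}\Omega(Z)-\Omega(Y)\bigr|\le|\psi_Q-\Omega|(Y)+|\psi_Q-\Omega|(Z)+\int_{[Y,Z]}|\nabla_A\psi_Q| .
\]
The points of these sides are $Xg$, where $g\in K$ is a convex combination of two of the $g_i$. For each $g\in K$, the linear map $X\mapsto Xg$ has Jacobian at least $1/4$. This justifies the last inequality for almost every $X$, by smooth approximation of $\psi_Q$ in $W^{1,p}(Q^*)$. It also shows that the first estimate follows from \eqref{eq:ground1}. The second one then follows from \eqref{eq:sum2}.
\end{proof}

The next lemma compares the fluxes of $F$ and $dA$ through the rectangle
\[
R_h(X)=[x,x+th]\times[t/2,t],\qquad X=(x,t),\quad 0<|h|<1,
\]
oriented by $(e_{d+1},h)$.

\begin{lemma}\label{lem:cell}
There are real functions $c$, $c_h$ and $r_h$ on $\HH$ such that, modulo $2\pi$,
\begin{equation}\label{eq:cell}
\int_{R_h(X)}(F-dA)\equiv c_h(x,t)-c_h\bigl(x,\tfrac t2\bigr)-c_h\bigl(x+\tfrac t2h,\tfrac t2\bigr)+c(x+th,t)-c(x,t)+r_h(X).
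\end{equation}
We have $c_h(x,t)=O(t^2)$ as $t\to0$, locally uniformly in $x$. Moreover, if $|h'|\le1$ and $F_{h,h'}(x,t)=t^2F(x+th',t)[e_{d+1},h]$, then
\begin{equation}\label{eq:cellbound}
\|c\,v\|_*^p+\|c_hv\|_*^p+\|F_{h,h'}v\|_*^p+\bigl\||r_h|^{1/p}v\bigr\|_*^p\lesssim\E(v).
\end{equation}
\end{lemma}

The important point is that $r_h$ enters \eqref{eq:cellbound} with the power $1$ instead of $p$.

\begin{proof}
Consider the charge of a tetrahedron,
\[
m(X,Z_0,Z_1,Z_2)=f(Z_0,Z_1,Z_2)-f(X,Z_1,Z_2)+f(X,Z_0,Z_2)-f(X,Z_0,Z_1)\in2\pi\Z .
\]
If $m\ne0$, one of the four terms has modulus at least $\pi/2$. Hence
\begin{equation}\label{eq:m}
|m|\le4\pi\sum|f|^p,
\end{equation}
where the sum runs over these four terms.

To a bounded Borel function $\alpha(Z_1,Z_2)$ we associate the smooth $1$-form
\[
w\alpha(Y)=\iint\alpha(Z_1,Z_2)\,\eta_Y(Z_1)\,d\eta_Y(Z_2)\dif Z_1\dif Z_2
\]
and, for an oriented segment $e=[Y,Y']$ in $\HH$, the number
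\[
\Lambda_e(\alpha)=\int_ew\alpha-\alpha(Y,Y')+\int\alpha(Y,Z)\eta_Y(Z)\dif Z-\int\alpha(Y',Z)\eta_{Y'}(Z)\dif Z .
\]
Recall that $\int\eta_Y=1$ and $\int d\eta_Y=0$. If $\alpha(Z_1,Z_2)=\varphi(Z_2)-\varphi(Z_1)$, then $w\alpha$ is the differential of $Y\mapsto\int\varphi\,\eta_Y$, and so $\Lambda_e(\alpha)=0$. Writing $f_X=f(X,\cdot,\cdot)$, we deduce from the definition of $m$ that
\begin{align}
\Lambda_e(f_Y)-\Lambda_e(f_X)&=\Lambda_e\bigl(m(X,Y,\cdot,\cdot)\bigr),\label{eq:base}\\
(F-d\,wf_X)(Y)&=\iiint m(X,Z_0,Z_1,Z_2)\,\eta_Y(Z_0)\,d\eta_Y(Z_1)\wedge d\eta_Y(Z_2)\dif Z_0\dif Z_1\dif Z_2 .\label{eq:exact}
\end{align}

Split the bottom side of $R_h(X)$ at its midpoint. Then $\partial R_h(X)=\sum_e\epsilon_e\,e$ with five edges $e=[Y_e,Y_e']$ and signs $\epsilon_e=\pm1$, where horizontal edges are oriented along $h$ and vertical edges downwards. In $\sum_e\epsilon_e\Lambda_e(f_X)$ the terms attached to the vertices cancel. Also, $f(X,Y,Y')\equiv\I_A(Y,Y')+\I_A(X,Y)-\I_A(X,Y')$. By the Stokes formula,
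\[
\sum_e\epsilon_e\Lambda_e(f_X)\equiv\int_{R_h(X)}(d\,wf_X-dA)\pmod{2\pi}.
\]
Together with \eqref{eq:base}, this gives \eqref{eq:cell} with
\begin{gather*}
c_h(X)=\Lambda_{[X,(x+th,t)]}(f_X),\qquad c(X)=\Lambda_{[X,(x,t/2)]}(f_X),\\
r_h(X)=\int_{R_h(X)}(F-d\,wf_X)-\sum_e\epsilon_e\Lambda_e\bigl(m(X,Y_e,\cdot,\cdot)\bigr).
\end{gather*}

We now change variables by the similarity $g\mapsto Xg$, which maps the density $\eta_g$ to $\eta_{Xg}$. Each of $c(X)$, $c_h(X)$ and $F_{h,h'}(X)$ becomes an integral
\[
\int_{K^3}f(Xg_0,Xg_1,Xg_2)\dif\gamma(g_0,g_1,g_2),
\]
where the signed measure $\gamma$ does not depend on $X$ and has total variation $\lesssim1$, uniformly in $h$ and $h'$. In particular $c_h=O(t^2)$. By \eqref{eq:exact}, $r_h(X)$ is in the same way an integral of $m(Xg_0,\dots,Xg_3)$ over $K^4$. The bound \eqref{eq:cellbound} follows from Lemma~\ref{lem:hol}, using Minkowski's inequality for the first three terms, and \eqref{eq:m} with Fubini's theorem for the last one.
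\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:flat}]
Write $y=x+th$ with $0<|h|<1$. The measure in $\mathcal D_\tau$ becomes $t^{-1-sp}\dif x\dif t\dif h$. By \eqref{eq:flat} and the Stokes formula,
\[
\I_{A^\flat}(x,y)-\J_t(x,y)=\int_{[x,y]\times(0,t)}(F-dA)+\int_{[x,y]\times(t,+\infty)}F .
\]
Let $x_{j,n}=x+n2^{-j}th$ and $X_{j,n}=(x_{j,n},2^{-j}t)$. The rectangles $R_h(X_{j,n})$ with $j\ge0$ and $0\le n<2^j$ tile $[x,y]\times(0,t]$. When we sum \eqref{eq:cell} over $j<J$, the interior edges cancel, and the $2^J$ bottom edges contribute $O(2^{-J})$. Letting $J\to\infty$, we get
\begin{multline}\label{eq:phase}
\bigl|e^{i\J_t(x,y)}-\tau(x,y)\bigr|\le|c_h(x,t)|+\sum_{j\ge0}\bigl(|c(x,2^{-j}t)|+|c(y,2^{-j}t)|\bigr)\\
+\int_1^{+\infty}\!\!\int_0^1\bigl|F_{h,\theta h/\lambda}(x,\lambda t)\bigr|\dif\theta\,\frac{\mathrm{d}\lambda}{\lambda^2}+S(x,t),
\end{multline}
where $S=\min\{2,\sum_{j,n}|r_h(X_{j,n})|\}$. Multiply by $\min\{v(x),v(y)\}$. By \eqref{eq:scale} and \eqref{eq:cellbound}, the terms other than $S$ have $\|\cdot\|_*$ norm
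\[
\lesssim\Bigl(1+\sum_{j\ge0}2^{-js}+\int_1^{+\infty}\lambda^{s-2}\dif\lambda\Bigr)\E(v)^{1/p}\lesssim\E(v)^{1/p}.
\]

For the last term we use a dyadic form of the reverse oscillation inequality. By chaining,
\[
D(x,t):=\sup_{j,n}|v(x_{j,n})-v(x)|\le\sum_{j\ge1}\Bigl(\sum_{0\le n<2^j}|v(x_{j,n+1})-v(x_{j,n})|^p\Bigr)^{1/p}.
\]
Let $\Delta_h(x,t)=v(x+th)-v(x)$, so that $v(x_{j,n+1})-v(x_{j,n})=\Delta_h(X_{j,n})$. Since $sp>1$, \eqref{eq:scale} gives $\|D\|_*\le\sum_j2^{j/p-js}\|\Delta_h\|_*\lesssim\|\Delta_h\|_*$. Next, $v(x)\le D+\inf_{j,n}v(x_{j,n})$, and $S^p\lesssim\min\{1,S\}$. Hence
\[
S^pv(x)^p\lesssim D^p+\sum_{j,n}|r_h(X_{j,n})|\,v(x_{j,n})^p .
\]
Using \eqref{eq:scale}, \eqref{eq:cellbound} and $sp>1$ again, we obtain
\[
\|Sv\|_*^p\lesssim\|\Delta_h\|_*^p+\sum_{j\ge0}2^{j(1-sp)}\E(v)\lesssim\|\Delta_h\|_*^p+\E(v).
\]
It remains to integrate in $h$ and to note that $\int_{|h|<1}\|\Delta_h\|_*^p\dif h\simeq|v|^p_{W^{s,p}}$.
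\end{proof}

\section{A singular gauge when \texorpdfstring{$sp<2$}{sp<2}}

In this section we prove the following result.

\begin{proposition}\label{prop:gauge}
Let $sp<2$ or $d=1$. There is a measurable map $\omega:\R^d\to\Sone$ such that $\tau(x,y)=\omega(x)\bar\omega(y)$ satisfies $\mathcal D_\tau(v)\lesssim\E(v)$ for every $v\ge0$. If $A\in C^1(\HHc,\R^{d+1})$, then $\omega\in W^{1,1}_\loc(\R^d)$.
\end{proposition}

By Lemma~\ref{lem:compare}, this implies Theorem~\ref{thm:forms}(b). Indeed, if $\omega\in W^{1,1}_\loc$, then $A^\flat=i\bar\omega\nabla\omega$ is real and $\nabla_{A^\flat}\omega=0$, so that $e^{i\I_{A^\flat}}=\tau$ almost everywhere.

The \emph{walls} of $\Q_j$ are the hyperplanes on which some coordinate is an odd multiple of $2^{j-1}$. Different generations have no wall in common. This is the reason for our choice of cubes: it prevents vortices from accumulating. Let $\Sigma_j$ be the union of the intersections of two nonparallel hyperplanes taken among the walls of $\Q_j$ and $\Q_{j+1}$; it is empty if $d=1$. We set
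\[
\delta_j=\min\{2^j,\dist(\cdot,\Sigma_j)\},\qquad\varepsilon_{j,k}=\min\{1,2^k/\delta_j\},\qquad b_j=\nu_Q^{1/p}\ \text{ on }Q\in\Q_j .
\]
The first ingredient is a multiscale Hardy inequality.

\begin{lemma}\label{lem:multi}
If $sp<2$ or $d=1$, then for every $v\ge0$,
\[
\sum_{k\in\Z}2^{-ksp}\int_{\R^d}\Bigl(\sum_{j\ge k}b_j\varepsilon_{j,k}\Bigr)^pv^p\lesssim\E(v).
\]
\end{lemma}

\begin{proof}
We start with two geometric facts. First, for every $a>0$,
\begin{equation}\label{eq:geo1}
\sum_{j\ge k}\varepsilon_{j,k}(x)^a\le C_{a,d}.
\end{equation}
Indeed, let $n\ge k$. If $j\ge n+3$ and $\delta_j(x)<2^n$, then some coordinate $x_i$ is within $2^n$ of an odd multiple of $2^{j-1}$ or of $2^j$. This number is a multiple of $2^{n+2}$, so it is determined by $x_i$, and it leaves two choices for $j$. Hence at most $n-k+3+2d$ indices $j\ge k$ satisfy $\delta_j(x)<2^n$, and \eqref{eq:geo1} follows.

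Second, if $Q\in\Q_n$ has center $x_Q$, if $j\ge n$ and if $0<a<2$, then
\begin{equation}\label{eq:geo2}
\fint_Q(2^n/\delta_j)^a\le C_{a,d}\,\varepsilon_{j,n}(x_Q)^a .
\end{equation}
If $\delta_j(x_Q)\ge\sqrt d\,2^n$, this holds because $\delta_j$ is $1$-Lipschitz. Otherwise $\varepsilon_{j,n}(x_Q)\ge1/\sqrt d$, and the left-hand side is bounded, because only boundedly many of the codimension two planes that form $\Sigma_j$ come within $2^n$ of $Q$. When $d=1$, \eqref{eq:geo2} holds for all $a>0$.

Fix $q\in(sp,p)$. By H\"older's inequality and \eqref{eq:geo1}, we have $(\sum_{j\ge k}b_j\varepsilon_{j,k})^p\lesssim\sum_{j\ge k}b_j^p\varepsilon_{j,k}^q$. Moreover $\sum_{k\le j}2^{-ksp}\varepsilon_{j,k}^q\lesssim\delta_j^{-sp}$. Assume that $\E(v)<+\infty$, and set $v_n=v_Q$ and $o_n=o_Q$ on $Q\in\Q_n$. Since $b_j\lesssim1$, the sum to be estimated is
\[
\lesssim\sum_j\int_{\R^d}b_j^pv_j^p\,\delta_j^{-sp}+\sum_j\int_{\R^d}|v-v_j|^p\,\delta_j^{-sp}.
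\]
The first sum is $\lesssim\E(v)$ by \eqref{eq:geo2} with $n=j$ and by \eqref{eq:sum1}.

For the second sum, we have $|v_{n-1}-v_n|\lesssim o_n$, so $|v-v_j|\lesssim\sum_{n\le j}o_n$ at Lebesgue points of $v$. Fix $a\in(0,sp)$, with $sp+a<2$ if $d\ge2$. H\"older's inequality with the weights $\max\{2^n/\delta_j,\delta_j/2^n\}^a$ gives
\[
|v-v_j|^p\,\delta_j^{-sp}\lesssim\sum_{n\le j}2^{-nsp}o_n^p\Bigl((2^n/\delta_j)^{sp+a}+(2^n/\delta_j)^{sp-a}\Bigr).
\]
By \eqref{eq:geo2}, \eqref{eq:geo1} and \eqref{eq:sum1}, the second sum is therefore
\[
\lesssim\sum_n\sum_{Q\in\Q_n}\ell_Q^{d-sp}o_Q^p\sum_{j\ge n}\varepsilon_{j,n}(x_Q)^{sp-a}\lesssim\E(v).\qedhere
\]
\end{proof}

The second ingredient compares the maps $\omega_Q$ of Lemma~\ref{lem:ground}.

\begin{lemma}\label{lem:sigma}
To the pairs $Q,Q'\in\Q$ with $\ell_{Q'}/\ell_Q\in\{\frac12,1,2\}$ and $5Q\cap5Q'\ne\emptyset$ one can assign numbers $\sigma(Q,Q')=\overline{\sigma(Q',Q)}\in\Sone$, with $\sigma(Q,Q)=1$, such that
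\begin{equation}\label{eq:sigma1}
\fint_{10Q\cap10Q'}|\omega_Q-\sigma(Q,Q')\omega_{Q'}|^p\lesssim\mu_Q+\mu_{Q'}.
\end{equation}
If $Q_1,\dots,Q_n\in\Q_j\cup\Q_{j+1}$, $n\le4d$ and $\bigcap_i5Q_i\neq\emptyset$, then
\begin{equation}\label{eq:sigma2}
|\sigma(Q_1,Q_2)\sigma(Q_2,Q_3)\dotsm\sigma(Q_n,Q_1)-1|^p\lesssim\sum_i\mu_{Q_i}.
\end{equation}
\end{lemma}

\begin{proof}
The set $O=10Q\cap10Q'$ has measure $\simeq|Q|$. Comparing \eqref{eq:ground2} for $Q$ and $Q'$ on their common range of heights, we see that $g=\omega_Q\bar\omega_{Q'}$ satisfies $\fint_O\fint_O|g(x)-g(y)|^p\lesssim\mu_Q+\mu_{Q'}$. We take $\sigma(Q,Q')=g(y)$ for a suitable $y$, chosen once for each unordered pair. For \eqref{eq:sigma2}, apply the triangle inequality and \eqref{eq:sigma1} on $\bigcap_i10Q_i$, which has measure $\simeq2^{jd}$.
\end{proof}

We shall also use that, when $A$ is of class $C^1$,
\begin{equation}\label{eq:upper}
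\mu_Q\lesssim\Bigl(\ell_Q^2\sup_{Q^*}|dA|\Bigr)^p .
\end{equation}
Indeed, if $X_0\in Q^*$, the Stokes formula shows that $\psi=e^{i\I_A(\cdot,X_0)}$ satisfies $|\nabla_A\psi(X)|\le|X-X_0|\sup_{Q^*}|dA|$ on $Q^*$.

\begin{proof}[Proof of Proposition~\ref{prop:gauge}]
\emph{Step 1: the correction at one scale.} The walls of $\Q_j$ and $\Q_{j+1}$ cut $\R^d$ into open boxes $G=\operatorname{int}(Q\cap R)$, with $Q\in\Q_j$ and $R\in\Q_{j+1}$, whose sides are $2^{j-1}$ or $2^j$. If $G'=\operatorname{int}(Q'\cap R')$ shares a face with $G$, choose $\theta(G,G')=-\theta(G',G)\in[-\pi,\pi]$ such that
\[
e^{i\theta(G,G')}=\sigma(R,Q)\,\sigma(Q,Q')\,\sigma(Q',R')\,\sigma(R',R).
\]
Let $d_{G'}$ be the distance to the hyperplane of this face. On $G$ we define
\[
\lambda_{G'}=\frac{1/d_{G'}}{\sum_{G''}1/d_{G''}},\qquad
\phi_j=-\frac12\sum_{G'}\theta(G,G')\lambda_{G'},\qquad
H_j=\sigma(R,Q)\,e^{i\phi_j},
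\]
where the sums run over the $2d$ neighbors of $G$. When one passes from $G$ to $G'$ away from $\Sigma_j$, the function $\phi_j$ jumps by $\theta(G,G')$, and therefore
\begin{equation}\label{eq:jump}
H_j\text{ is multiplied by }\sigma(Q,Q')\,\overline{\sigma(R,R')}.
\end{equation}
Below, $\nabla\phi_j$ denotes the gradient inside the boxes. For $G'\ne G''$ we have
\[
\lambda_{G'}\lambda_{G''}\Bigl(\frac1{d_{G'}}+\frac1{d_{G''}}\Bigr)\le\frac1{d_{G'}+d_{G''}}\le\frac2{\delta_j},
\]
and so $|\nabla\lambda_{G'}|\lesssim1/\delta_j$. By \eqref{eq:sigma2} and the definition of $\nu_Q$, it follows that
\begin{equation}\label{eq:phi}
|\theta(G,G')|+|\phi_j(z)|+\delta_j(z)|\nabla\phi_j(z)|\lesssim b_j(x)\qquad\text{if }z\in G\text{ and }|z-x|\le2^{j+1}.
\end{equation}

\emph{Step 2: definition of $\omega$.} For large $j$, a given ball $B(0,r)$ lies in the box $2^j(-\frac12,\frac12)^d$, and $\delta_j\ge2^{j-2}$ on it. By \eqref{eq:phi}, the product $\Pi_0=\prod_{j\ge0}H_j/H_j(0)$ thus converges almost everywhere. Define $\Pi_k$ for all $k\in\Z$ by $\Pi_k=H_k\Pi_{k+1}$, and set $\omega^k=\omega_Q\Pi_k$ on $Q\in\Q_k$. On $Q\cap R$, with $R\in\Q_{k+1}$, we have $|\omega^k-\omega^{k+1}|=|\sigma(R,Q)\omega_Qe^{i\phi_k}-\omega_R|$. By \eqref{eq:sigma1} and \eqref{eq:phi},
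\begin{equation}\label{eq:step}
\fint_Q|\omega^k-\omega^{k+1}|^p\lesssim\nu_Q\qquad(Q\in\Q_k).
\end{equation}
Let $\omega=\lim_{k\to-\infty}\omega^k$ where the limit exists, and $\omega=1$ elsewhere. In both cases $|\omega-\omega^k|\le\sum_{j<k}|\omega^j-\omega^{j+1}|$, since the series diverges in the second case. By Young's convolution inequality on $\Z$, \eqref{eq:step} and \eqref{eq:sum2},
\begin{equation}\label{eq:tail}
\sum_k2^{-ksp}\|(\omega-\omega^k)v\|_{L^p}^p\lesssim\sum_k2^{-ksp}\|(\omega^k-\omega^{k+1})v\|_{L^p}^p\lesssim\E(v).
\end{equation}

\emph{Step 3: the estimate.} Let $x\in Q\in\Q_k$, $2^k\le t<2^{k+1}$ and $|y-x|<t$. For almost every $(x,y)$, the segment $[x,y]$ crosses the walls of generations $j\ge k$ one at a time. It visits cubes $Q=Q_1,\dots,Q_n\ni y$ of $\Q_k$, with $n\le2d+1$ and $\operatorname{int}Q\subset\bigcap_i5Q_i$. Across a wall of $\Q_j$ with $j>k$, the jumps \eqref{eq:jump} of $H_j$ and $H_{j-1}$ cancel. Hence
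\[
\Pi_k(y)=\Pi_k(x)\,\sigma(Q_1,Q_2)\dotsm\sigma(Q_{n-1},Q_n)\exp\Bigl(i\sum_{j\ge k}\I_{\nabla\phi_j}(x,y)\Bigr).
\]
The number $\I_{\nabla\phi_j}(x,y)$ equals $\phi_j(y)-\phi_j(x)$ minus boundedly many jumps, so its modulus is $\lesssim b_j(x)$ by \eqref{eq:phi}. If $\delta_j(x)\ge2^{k+2}$, the gradient bound in \eqref{eq:phi} improves this to $b_j(x)2^k/\delta_j(x)$. Thus $|\I_{\nabla\phi_j}(x,y)|\lesssim b_j(x)\varepsilon_{j,k}(x)$. By \eqref{eq:sigma2}, the product of the $\sigma(Q_i,Q_{i+1})$ differs from $\sigma(Q,Q_n)$ by $\lesssim b_k(x)$. Since $\varepsilon_{k,k}=1$, we obtain
\begin{equation}\label{eq:point}
\begin{split}
\bigl|e^{i\J_t(x,y)}\omega(y)-\omega(x)\bigr|\lesssim{}&|\omega-\omega^k|(x)+|\omega-\omega^k|(y)\\
&+\bigl|e^{i\J_t(x,y)}\omega_Q(y)-\omega_Q(x)\bigr|+\bigl|\omega_Q(y)-\sigma(Q,Q_n)\omega_{Q_n}(y)\bigr|\\
&+\sum_{j\ge k}b_j(x)\varepsilon_{j,k}(x).
\end{split}
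\end{equation}
The left-hand side is $|e^{i\J_t}-\tau|$. The contribution of the first line to $\mathcal D_\tau(v)$ is controlled by \eqref{eq:tail}, and that of the third line by Lemma~\ref{lem:multi}. Let $\zeta_Q(x)$ be the average of the $p$-th power of the second line over $y\in5Q$ and $2^k\le t<2^{k+1}$. Then $\zeta_Q\lesssim1$, and $\fint_Q\zeta_Q\lesssim\nu_Q$ by \eqref{eq:ground2} and \eqref{eq:sigma1}. So the second line is controlled by \eqref{eq:sum2}, and $\mathcal D_\tau(v)\lesssim\E(v)$.

\emph{Step 4: regularity.} Let $A$ be of class $C^1$. We work in a fixed ball, and $C'$ denotes constants that may depend on this ball and on $A$. By \eqref{eq:upper}, $b_j\le C'4^j$ for $j\le0$. Hence $g=1+\sum_{j\in\Z}b_j/\delta_j$ is locally integrable: for $j\le0$ use \eqref{eq:geo2} with $a=1$ and $n=j$, and for large $j$ use $\delta_j\ge2^{j-2}$. Let $k\le0$ and $Q\in\Q_k$. By \eqref{eq:step}, $\fint_{5Q}|\omega-\omega^k|\le C'4^k$. Since also $|\J_t(x,y)|\le C't$, averaging \eqref{eq:point} yields
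\[
\int_Q\fint_{B(x,2^k)}|\omega(y)-\omega(x)|\dif y\dif x\le C'2^k\int_Qg .
\]
If $\varrho_k$ is a standard mollifier at scale $2^k$, it follows that $\int_Q|\nabla(\varrho_k*\omega)|\le C'\int_Qg$. Letting $k\to-\infty$, we see that $D\omega$ is locally a measure bounded by $C'g\dif x$. Therefore $\omega\in W^{1,1}_\loc$.
\end{proof}

\section{Slowly varying magnetic fields}

In this section we evaluate the weight and the effective potential under the assumption of Theorem~\ref{thm:slow}. We take $|dA|$ to be the maximum of $dA[a,b]$ over unit vectors $a$ and $b$.

\begin{proof}[Proof of Theorem~\ref{thm:slow}]
By \eqref{eq:upper}, $\mu_Q\lesssim\min\{1,\ell_Q/\rho(x)\}^{2p}$ for $x\in Q$. By the Stokes formula, $|e^{i\J_t(x,y)}-e^{i\I_{\Apar}(x,y)}|\lesssim\min\{1,t/\rho(x)\}^2$ for $|y-x|<t$. Hence, without using the Lipschitz assumption,
\begin{equation}\label{eq:rho}
W_A(x)+\iint_{|y-x|<t}\bigl|e^{i\J_t(x,y)}-e^{i\I_{\Apar}(x,y)}\bigr|^p\frac{\mathrm{d}y\dif t}{t^{d+1+sp}}\lesssim\rho(x)^{-sp}.
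\end{equation}
In view of Lemma~\ref{lem:compare}, it suffices to show that $\int\rho^{-sp}v^p\lesssim\E(v)$. In the rest of this proof the constants may also depend on $L$.

Fix $x$ and write $\rho=\rho(x)$. There are $X_0\in B^+(x,\rho)$ and unit vectors $a,b$ with $dA(X_0)[a,b]=\rho^{-2}$. On $B^+(x,\rho)\cap B(X_0,\rho/(2L))$ we have $\frac12\rho^{-2}\le dA[a,b]\le\rho^{-2}$. This set contains a ball $B(X_1,2c\rho)$ of $\R^{d+1}$, with $c=c(L)\in(0,\frac12)$. If $X=(z,t)\in B(X_1,c\rho)$, then $c\rho\le t\le\rho$, and the flux through the triangle with vertices $X$, $X+cta$, $X+ctb$ lies in $[c^4/4,c^2/2]$. The ball $B(X_1,c\rho)$ meets boundedly many cells $T_Q$, all with $\ell_Q\simeq\rho$, so it fills a fixed proportion of one of them. For this cube, Lemma~\ref{lem:hol} gives $\mu_Q\gtrsim1$.

Thus for every $x$ there is a cube $Q$ with $\ell_Q\simeq\rho(x)$, $\mu_Q\simeq1$ and $x\in MQ$, where $M=M(L)$. Arguing as for \eqref{eq:sum1}, we conclude that
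\[
\int_{\R^d}\rho^{-sp}v^p\lesssim\sum_{Q\in\Q}\ell_Q^{-sp}\int_{MQ}\bigl(\mu_Qv_Q^p+|v-v_Q|^p\bigr)\lesssim\E(v).\qedhere
\]
\end{proof}

\begin{remark}\label{rem:NVS}
If $\|dA\|_{L^\infty}\le\beta$, the left-hand side of \eqref{eq:rho} is $\lesssim\beta^{sp/2}$. Theorem~\ref{thm:rough} then reduces to the result \eqref{eq:NVS} of \cite{NVS}.
\end{remark}

\section{Two counterexamples}

We first show that $A^\flat$ cannot be replaced by $\Apar$ in Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:layer}
Let $d\ge1$, $0<s<1$ and $1\le p<+\infty$. There exist $A\in C^\infty(\HHc,\R^{d+1})$ with $\Apar=0$ and $U\in C^\infty(\HHc,\mathbb C)$ such that $E_1(U)<+\infty$ and $|\Tr U|_{W^{s,p}}=+\infty$.
\end{proposition}

\begin{proof}
Let $\chi\in C^\infty_c(\R^{d+1})$ be real, supported in $B(0,1)$ and equal to $1$ on $B(0,1/2)$. Let $\zeta:\R\to[0,1]$ be smooth, with $\zeta(0)=0$ and $\zeta=1$ on $[1,+\infty)$. With $N_n=4^{n/s}$ and $\varepsilon_n=N_n^{-1/(1-s)}$, set
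\[
A(X)=\sum_{n\ge1}N_n\,\zeta\Bigl(\frac t{\varepsilon_n}\Bigr)\chi\Bigl(\frac{X-5ne_1}2\Bigr)e_1,\qquad
U(X)=\sum_{n\ge1}2^{-n}e^{-iN_nx_1}\chi(X-5ne_1).
\]
On the support of the $n$-th term of $U$ we have $|\nabla_AU|\lesssim2^{-n}(1+N_n\mathbf 1_{\{t<\varepsilon_n\}})$. Hence
\[
E_1(U)\lesssim\sum_n2^{-np}\bigl(1+N_n^p\varepsilon_n^{(1-s)p}\bigr)<+\infty .
\]
On the other hand, $|\Tr U|_{W^{s,p}}\gtrsim2^{-n}N_n^s=2^n$ for every $n$.
\end{proof}

The next proposition is the precise form of Theorem~\ref{thm:forms}(c).

\begin{proposition}
Let $d\ge2$, $0<s<1$, $sp\ge2$ and $A(x,t)=x_1e_2$. There are no measurable map $\omega:\R^d\to\Sone$ and constant $C$ such that $|\bar\omega\Tr U|^p_{W^{s,p}}\le CE_1(U)$ for every $U\in C^\infty_c(\HHc,\mathbb C)$.
\end{proposition}

We use the lifting theorem of Bourgain, Brezis and Mironescu \cite{BBM}: if $0<s<1$ and $sp\ge2$, every $W^{s,p}$ map from a planar disc to $\Sone$ equals $e^{i\phi}$ for some real $\phi\in W^{s,p}$. We also use the standard Fubini-type estimates for restrictions of $W^{s,p}$ functions to coordinate lines and planes, see \cite{BM}.

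\begin{proof}
Assume that $\omega$ exists. For $z\in\Z^2\times\{0\}\subset\R^d$, test with $U(X)=\chi(X-z)e^{-iz_1x_2}$, where $\chi$ is a fixed cutoff equal to $1$ on $(-3,3)^{d+1}$. The energy does not depend on $z$. So the maps $g_z=\omega e^{iz_1x_2}$ are bounded in $W^{s,p}(z+(-3,3)^d)$, uniformly in $z$.

Let $g$ be an $\Sone$-valued $W^{s,p}$ map on a unit segment. By Morrey's inequality, it is H\"older continuous with exponent $\alpha=s-1/p\ge1/p$ and constant $H\lesssim|g|_{W^{s,p}}$. Cutting the segment into at most $1+H^{1/\alpha}$ pieces on which $g$ oscillates by at most $1$, we see that the increment of a continuous phase of $g$ has modulus $\lesssim1+|g|_{W^{s,p}}^p$.

Fix an integer $n\ge1$. For almost every $y\in(0,1)^d$, we can write $\omega=e^{i\phi}$ on a planar disc containing the square $y+[0,n]^2\times\{0\}$, with $\phi\in W^{s,p}$ continuous along the boundary of this square. The boundary consists of $4n$ unit segments $I=[y+z,y+z+e_l]$ with $l\in\{1,2\}$. On $I$, the function $\phi+z_1x_2$ is a continuous phase of $g_z$. Around the square, the increments of $\phi$ add up to $0$, and those of the functions $z_1x_2$ add up to $n^2$. Hence
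\[
n^2\lesssim\sum_I\bigl(1+|g_z|^p_{W^{s,p}(I)}\bigr).
\]
Integrating in $y$, we get $n^2\le C'n$ with $C'$ independent of $n$, which is impossible.
\end{proof}

\section{Trace and extension for vector bundles}\label{sec:bundle}

Finally, we extend Theorem~\ref{thm:rough} to the setting of \cite{VSW}. Let $\Gamma$ be a continuous $1$-form on $\HHc$ with values in the skew-symmetric $N\times N$ matrices, and let $\nabla_\Gamma U=DU+\Gamma U$ for $U:\HH\to\R^N$. Let $R(X,Y)\in O(N)$ be the parallel transport from $Y$ to $X$ along the segment, and put
\[
R_t(x,y)=R(x,(x,t))\,R((x,t),(y,t))\,R((y,t),y).
\]
We define $E_\beta$, $\mathcal C_Q$, $P$ and $[u]_\Gamma$ as before, with $\nabla_\Gamma$, $R$ and $R_t$ in place of $\nabla_A$, $e^{i\I_A}$ and $e^{i\J_t}$.

The weight now depends on the direction in the fiber. For $x\in\R^d$ and $\xi\in\R^N$, let $\xi^x(y,t)=R((y,t),(x,t))R((x,t),x)\xi$, and set
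\[
\|g\|_Q=\inf_V\mathcal C_Q(V,g)^{1/p},\qquad W_\Gamma(x,\xi)=\sum_{Q\ni x}\ell_Q^{-sp}\|\xi^x\|_Q^p .
\]
For $\beta>0$, $\|\cdot\|_Q$ is an equivalent norm on $L^p(S_Q,\R^N)$, and $\|g\|_Q^p\le\fint_{S_Q}|g|^p$.

\begin{theorem}
Let $d\ge1$, $0<s<1$, $1\le p<+\infty$ and $\beta>0$. For every $\Gamma$ as above and every measurable $u:\R^d\to\R^N$,
\[
\inf\{E_\beta(U)\,;\,\Tr U=u\}\simeq[u]_\Gamma^p+\int_{\R^d}W_\Gamma(x,u(x))\dif x,
\]
with constants depending only on $d$, $s$ and $p$. The extension can be chosen linear in $u$, at the cost of a factor $N^p$.
\end{theorem}

\begin{proof}
Parallel transport is an isometry, so \eqref{eq:FTC} holds with $R(X,Y)$ in place of $e^{i\I_A(X,Y)}$. Consequently \eqref{eq:Hardy}, \eqref{eq:three} and Lemma~\ref{lem:glue} hold with the same proofs. In particular $[\Tr U]_\Gamma^p\lesssim E_0(U)$. We may thus assume that $[u]_\Gamma<+\infty$, and then $u\in L^p_\loc$.

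For $x\in Q$ and $(y,t)\in S_Q$, we have $|y-x|<3dt$ and $|Pu-u(x)^x|(y,t)=|R_t(x,y)u(y)-u(x)|$. Also, $R_t(x,y)=R_t(x,z)R_t(z,y)$ for $z\in[x,y]$. Cutting $[x,y]$ into $3d$ equal parts, we obtain
\begin{equation}\label{eq:bundle}
\sum_{Q\in\Q}\ell_Q^{-sp}\int_Q\Bigl(\fint_{S_Q}|Pu-u(x)^x|^p\Bigr)\dif x\lesssim[u]_\Gamma^p .
\end{equation}
By \eqref{eq:Hardy} and Lemma~\ref{lem:glue}, the infimum in the theorem is comparable to $\sum_Q\ell_Q^{d-sp}\|Pu\|_Q^p$. The equivalence now follows from \eqref{eq:bundle} and the triangle inequality for $\|\cdot\|_Q$.

To obtain a linear extension, we use the uniform continuity of $R$. It allows us to split $Q$ into finitely many pieces, each with a marked point $x'$, such that $\fint_{S_Q}|\xi^x-\xi^{x'}|^p\le\|\xi^x\|_Q^p$ for all $\xi$ and all $x$ in the piece. For the norm $\xi\mapsto\|\xi^{x'}\|_Q$, take an Auerbach basis $(\xi_i)$, that is, a basis of unit vectors whose coordinate functionals have norm one. Choose $V_i$ with $\mathcal C_Q(V_i,\xi_i^{x'})\le2^p$, and for $x$ in the piece let $M_x$ be the linear map with $M_x\xi_i=V_i$. Then
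\[
\mathcal C_Q(M_x\xi,\xi^x)^{1/p}\le2N\|\xi^{x'}\|_Q+\|\xi^x\|_Q\le5N\|\xi^x\|_Q .
\]
The function $U_Q=\fint_QM_xu(x)\dif x$ depends linearly on $u$, and by convexity
\[
\mathcal C_Q(U_Q,Pu)\lesssim\fint_Q\Bigl(N^p\|u(x)^x\|_Q^p+\fint_{S_Q}|Pu-u(x)^x|^p\Bigr)\dif x .
\]
Lemma~\ref{lem:glue} and \eqref{eq:bundle} complete the proof.
\end{proof}

\end{document}
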